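\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Patterns and coincidences of canonical projection tilings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bédaride and Fernique proved that finitely many forbidden patterns characterize a generic $d$-plane of $\R^n$ exactly when its coincidences do.
  We give a short, self-contained proof of this theorem.
  A coincidence is viewed as a single face of a larger cubic grid, and patterns as open cubes of this grid.
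  The longer half of the original proof then reduces to comparing the signs of two orthogonal vectors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A canonical projection tiling approximates a $d$-plane of $\R^n$, its \emph{slope}, by unit faces of $\Z^n$.
The Penrose and Ammann-Beenker tilings are of this kind, and the family is a standard model for quasicrystals \cite{DB81,BG13}.
Since atoms interact at short range, one would like to know which slopes can be imposed by constraints of bounded size.
Sufficient conditions and obstructions were found in \cite{Bur88,Lev88,Soc90,Le97,BF15a,BF15b}, among others.
Bédaride and Fernique \cite{BF20} then obtained a criterion valid in all dimensions for the set $G'(n,d)$ of \emph{generic} slopes, those which lie in no rational hyperplane.\\

Their criterion compares two properties of a slope $E\in G'(n,d)$.
It is \emph{characterized by patterns} if some finite list of patterns is avoided by a tiling of slope $E$, but by no tiling with another generic slope.
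It is \emph{characterized by coincidences} if it has a finite list of coincidences which no other generic slope admits in full.
Here, a coincidence consists of $n-d+1$ faces of $\Z^n$ of dimension $n-d-1$ whose projections along $E$ meet, and each coincidence imposes a polynomial equation on the slope (Section~\ref{sec:coincidences}).
Our purpose is a simpler proof of their result:

\begin{theorem}[Bédaride, Fernique]\label{th:main}
  For $E\in G'(n,d)$, the following are equivalent:
  \begin{enumerate}
  \item[(i)] $E$ is characterized by patterns;
  \item[(ii)] $E$ is characterized by coincidences;
  \item[(iii)] $E$ is isolated among the generic slopes which satisfy the equations of all its coincidences.
  \end{enumerate}
\end{theorem}

Theorem~1 of \cite{BF20} is the equivalence of (i) and (ii); we include (iii) because it is the form in which the criterion is checked in practice.
The finiteness in (ii) is tacit in the definition given in \cite{BF20} and explicit in the proof, whose Proposition~6 assumes coincidences of bounded size.\footnote{Statements of \cite{BF15a} and \cite{BF20} are numbered as in their arXiv versions.}
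We shall see that the theorem would be false without it, and also with ``unique'' instead of ``isolated'' in (iii).\\

The main simplification is in the implication from (ii) to (i).
The proof in \cite{BF20}, the only one we know of, partitions the window into regions, separates the ``small'' and ``big'' ways in which a coincidence can break, and handles them with four lemmas on simplices, folded paths and translated windows.
We instead take the product of the faces of the coincidence and look at its point nearest to a linear subspace.
This needs neither the window nor any case distinction.
For the other implication, the idea of following a vertex of a collapsing region is due to Bédaride and Fernique (\cite[Prop.~3]{BF15a} for $d=2$, see also \cite[Prop.~4]{BF20}).
We add two steps which are not treated there: the case of parallel faces, and the exclusion of slopes far from $E$.\\

Two classical ideas are also used.
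Reading a tiling from the cubes met by a plane is the multigrid method of de Bruijn \cite{DB81}.
Recovering the faces met by a subspace from the open cubes it meets is an analogue of the fact that the topes of an oriented matroid determine its covectors, and our sign argument is the usual orthogonality of that theory \cite{BLSWZ99}.
No result of these works is needed: besides elementary convexity, we rely only on Kronecker's density theorem and Hilbert's basis theorem.\\

Sections~\ref{sec:tilings} and \ref{sec:coincidences} set up patterns and coincidences.
Section~\ref{sec:p2c} proves (i)$\Rightarrow$(iii)$\Rightarrow$(ii) and Section~\ref{sec:c2p} proves (ii)$\Rightarrow$(i).
The examples of Sections~\ref{sec:quadratic} and \ref{sec:AB} are not part of the proof; they account for the words ``isolated'' and ``finite''.

\section{Tilings, patterns and cubes}
\label{sec:tilings}

Fix $0<d<n$ and put $k=n-d$.
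Slopes matter only up to translation, so we take them in the compact space $G(n,d)$ of linear $d$-planes of $\R^n$.
We write $\pi_F$ for the orthogonal projection onto $F^\bot$.
By Kronecker's theorem, $F+\Z^n$ is dense in $\R^n$ when $F$ is generic.\\

A \emph{face} of $\Z^n$ is a set $a+\sum_{i\in J}[0,1]e_i$, where $a\in\Z^n$ and $(e_i)$ is the standard basis.
The $e_i$, $i\in J$, are its \emph{directions}, and faces with the same directions are \emph{parallel}.
For $p\in\Z^n$, let $C_p$ be the open cube $p+(0,1)^n$.\\

A \emph{canonical projection tiling} of slope $F$ is obtained by projecting onto $F$ the $d$-faces contained in a tube $\gamma+F+[0,1]^n$, $\gamma\in\R^n$.
We identify it with this set of faces, its \emph{lift}.
For almost every $\gamma$, the boundary of the tube contains no integer point, and we call the tiling \emph{regular}.
Otherwise, a convention decides which faces touching the boundary are kept.
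It plays no role here: we use only that a tiling lies in the closed tube and has all the edges which lie in the open tube.
A \emph{pattern} is a finite connected set of edges of $\Z^n$, and it \emph{appears} in a tiling which contains one of its integer translates.

\begin{definition}
  A plane $F\in G(n,d)$ \emph{accepts} a finite set $P\subset\Z^n$ if some translate of $F$ meets all the cubes $C_p$, $p\in P$.
\end{definition}

This is an open condition on $F$.
Since $-C_0$ is a translate of $C_0$, it holds if and only if $P$ fits into a translate of the open tube $F+C_0$.
The next lemma allows us to forget both tilings and connectedness.

\begin{lemma}\label{lem:sets}
  A slope $E\in G'(n,d)$ is characterized by patterns if and only if there is a finite family of finite subsets of $\Z^n$, none accepted by $E$, such that every generic $F\neq E$ accepts one of them.
\end{lemma}

\begin{proof}
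  Suppose that a generic plane $F$ accepts the vertex set of a pattern.
  The translations which move the pattern into a given open tube form a non-empty open set, invariant under $F$, which thus contains an integer vector.
  Hence the pattern appears in every tiling of slope $F$.
  Conversely, if a pattern appears in a regular tiling of slope $F$, then $F$ accepts its vertex set.
  This proves the lemma for families of vertex sets of patterns.

  Now let $P$ be any finite set not accepted by $E$.
  Replace it by the finitely many patterns which lie in the bounding box of $P$ and have all the points of $P$ as vertices.
  The plane $E$ accepts none of them, and we claim that a plane $F$ which accepts $P$ accepts one of them.
  In a suitable translate of $F$, pick a point of each $C_p$, $p\in P$, and join these points in succession by segments.
  After a small translation, this broken line avoids the $(n-2)$-faces of $\Z^n$.
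  The points $q$ such that it meets $C_q$ then form a path of unit edges, which is the required pattern.
\end{proof}

\section{Coincidences}
\label{sec:coincidences}

\begin{definition}[\cite{BF15a,BF20}]
  Let $f_0,\ldots,f_k$ be pairwise non-parallel $(k-1)$-faces of $\Z^n$.
  They form a \emph{coincidence} of $F\in G(n,d)$, and $F$ \emph{admits} this coincidence, if $\pi_Ff_0,\ldots,\pi_Ff_k$ have a common point.\footnote{For $k=1$ the faces are points, and we never regard points as parallel. In \cite{BF20} the common point is taken in the window $\pi_F[0,1]^n$; an integer translation of all the faces, bringing $f_0$ into $[0,1]^n$, ensures this for every $F$.}
\end{definition}

In other words, there are points $x_j\in f_j$ with $x_j-x_0\in F$ for all $j$.
We call $(x_0,\ldots,x_k)$ a \emph{witness}.
If the columns of a matrix $U$ form a basis of $F$, a witness gives a solution of the linear system
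\begin{equation}\label{eq:system}
  x_j-x_0=U\lambda_j\qquad(1\leq j\leq k),
\end{equation}
where $\lambda_j\in\R^d$ and each of $x_0,\ldots,x_k$ ranges over the affine hull of its face.
There are $nk$ equations and $kd+(k+1)(k-1)=nk-1$ unknowns, so the augmented matrix is square, and its determinant vanishes if there is a solution.
As in \cite{BF20}, this vanishing is the \emph{equation} of the coincidence.
It is polynomial in $U$, with integer coefficients, and its validity depends only on $F$.
We denote by $Z(E)$ the set of planes which satisfy the equations of all the coincidences of $E$, and by $H_F(f)$ the affine hull of $\pi_Ff$.

\begin{lemma}\label{lem:equation}
  Let $F$ satisfy the equation of $(f_0,\ldots,f_k)$.
  If every $H_F(f_j)$ is a hyperplane of $F^\bot$ and $H_F(f_1)\cap\cdots\cap H_F(f_k)$ is a single point, then this point lies in $H_F(f_0)$.
\end{lemma}

\begin{proof}
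  In a solution of the homogeneous system associated with \eqref{eq:system}, the $x_j$ have a common projection.
  It is parallel to $H_F(f_1),\ldots,H_F(f_k)$, hence zero.
  As $\pi_F$ is injective on each $f_j$, the $x_j$ vanish, and so do the $\lambda_j$.
  The $nk-1$ columns of coefficients are thus independent.
  Since the determinant vanishes, \eqref{eq:system} has a solution, that is, the $k+1$ hyperplanes meet.
\end{proof}

\section{From patterns to coincidences}
\label{sec:p2c}

The \emph{region} of a finite set $P\subset\Z^n$ is the polytope
$$
R_F(P)=\bigcap_{p\in P}\pi_F\overline{C_p}\ \subset F^\bot.
$$
Its interior is $\bigcap_{p}\pi_FC_p$, which is non-empty exactly when $F$ accepts $P$.\\

We need a standard property of projected cubes: \emph{a point $w$ of a facet of $\pi_F\overline{C_p}$ lies in $\pi_Ff$ for some $(k-1)$-face $f$ of $\overline{C_p}$ such that $H_F(f)$ is the hyperplane of this facet.}
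Indeed, the preimage of the facet in $\overline{C_p}$ is a face $g$.
The map $\pi_F$ is injective on the smallest face which contains a given extreme point of $g\cap\pi_F^{-1}(w)$, and this face can be enlarged inside $g$ to dimension $k-1$ without losing injectivity.

\begin{proposition}\label{prop:collapse}
  Let $E$ be generic and let $P$ be a finite set not accepted by $E$.
  Then no plane of $Z(E)$ close enough to $E$ accepts $P$.
\end{proposition}

\begin{proof}
  Suppose that a sequence of planes $F_t\in Z(E)$ which accept $P$ tends to $E$, and abbreviate the index $F_t$ to $t$.
  One of the facet hyperplanes of the polytopes $\pi_E\overline{C_p}$, $p\in P$, contains $R_E(P)$: otherwise we could choose a point of $R_E(P)$ off each of them, and the mean of these points would be interior.
  Write this hyperplane as $H_E(f_0)$, with $f_0$ a $(k-1)$-face.
  For large $t$, $H_t(f_0)$ is also a hyperplane.

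  Having non-empty interior, $R_t(P)$ has a vertex $w_t\notin H_t(f_0)$.
  This vertex is the only common point of $k$ facet hyperplanes, so the cubes $\overline{C_p}$ have $(k-1)$-faces $f_1,\ldots,f_k$, necessarily pairwise non-parallel, such that the $H_t(f_j)$ are hyperplanes and
  \begin{equation}\label{eq:vertex}
    w_t\in\pi_tf_1\cap\cdots\cap\pi_tf_k,
    \qquad
    H_t(f_1)\cap\cdots\cap H_t(f_k)=\{w_t\}.
  \end{equation}
  Along a subsequence, these faces do not depend on $t$ and $w_t$ has a limit $w$.
  This limit lies in $\pi_Ef_1,\ldots,\pi_Ef_k$ and in $R_E(P)\subset H_E(f_0)$.

  Assume that $f_0$ is parallel to none of $f_1,\ldots,f_k$.
  Replacing it by a face with the same affine hull, we get $w\in\pi_Ef_0$.
  Then $(f_0,\ldots,f_k)$ is a coincidence of $E$, and Lemma~\ref{lem:equation} gives $w_t\in H_t(f_0)$, a contradiction.

  Otherwise $k\geq 2$ and $f_0$ is parallel to, say, $f_1$.
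  Then $H_E(f_0)$ and $H_E(f_1)$ are equal, while $H_t(f_0)$ and $H_t(f_1)$ are disjoint.
  A vertex $a$ of $f_1$ thus satisfies $\pi_Ea\in H_E(f_0)$ and $\pi_ta\notin H_t(f_0)$.
  Let $e_i$ be a direction of $f_0$.
  Being generic, $E$ is not contained in $e_i^\bot$, so some $k$ of the vectors $e_j$, $j\neq i$, project onto a basis of $E^\bot$, and of $F_t^\bot$ for large $t$.
  Take as new $f_1,\ldots,f_k$ the faces at $a$ spanned by $k-1$ of these vectors.
  None is parallel to $f_0$ and \eqref{eq:vertex} holds with $w_t=\pi_ta$, so the previous paragraph applies with $w=\pi_Ea$.
\end{proof}

Applying this to each set of the family given by Lemma~\ref{lem:sets} proves that (i) implies (iii).
To exclude distant slopes and reach (ii), we dilate coincidences.

\begin{proposition}\label{prop:dilate}
  If $E$ is an isolated point of $Z(E)\cap G'(n,d)$, then it is characterized by coincidences.
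\end{proposition}

\begin{proof}
  The vectors $x_j-x_0$, taken over all the witnesses of all the coincidences of $E$, span $E$.
  If not, write $E=V\oplus\R u$, where $V$ contains them all, and take $v\notin E$.
  The planes $V\oplus\R(u+sv)$, $s\in\R$, keep every witness, so they belong to $Z(E)$.
  A rational hyperplane containing two of them would contain $E$.
  Hence all but countably many are generic, and $E$ is not isolated.

  Choose a basis $u_1,\ldots,u_d$ of $E$ among these vectors.
  Multiplying a witness by an integer $N>0$ keeps its integer entries integer, and thus yields a witness of a coincidence of $E$ with faces parallel to the original ones.
  Faces have diameter at most $\sqrt n$, so a plane which admits the $d$ coincidences obtained in this way passes within $2\sqrt n$ of each $Nu_i$, hence within $2\sqrt n/N$ of each $u_i$.
  For large $N$, this confines it to a neighborhood of $E$ which contains no other generic point of $Z(E)$.
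  By Hilbert's basis theorem, finitely many further coincidences confine it to $Z(E)$.
\end{proof}

\section{From coincidences to patterns}
\label{sec:c2p}

Fix $E$.
Say that a property of a plane $F\in G(n,d)$ can be \emph{enforced} if there is a finite family of finite sets, none accepted by $E$, such that every plane which accepts none of them has the property.
If finitely many properties can be enforced, so can their conjunction.

\begin{lemma}\label{lem:near}
  Membership of any open neighborhood $\mathcal V$ of $E$ can be enforced.
\end{lemma}

\begin{proof}
  A plane $F$ accepts $\{0,z\}$ if and only if $z\in F+(-1,1)^n$.
  If $F\neq E$, choose $u\in F$ at distance more than $2\sqrt n$ from $E$.
  Then $F$ accepts $\{0,\lfloor u\rfloor\}$, where the floor is taken entrywise, and $E$ does not.
  Acceptance is open and $G(n,d)\setminus\mathcal V$ is compact, so finitely many such pairs suffice.
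\end{proof}

\begin{proposition}\label{prop:nearest}
  Admitting a given coincidence of $E$ can be enforced.
\end{proposition}

\begin{proof}
  Let $(f_0,\ldots,f_k)$ be the coincidence and $m=n(k+1)$.
  In $\R^m$, consider
  $$
  f=f_0\times\cdots\times f_k
  \qquad\textrm{and}\qquad
  L_F=\{(y_0,\ldots,y_k)~|~y_j-y_0\in F\textrm{ for all }j\}.
  $$
  The box $f$ is a product of intervals $[a_s,b_s]$, $1\leq s\leq m$, with integer ends (possibly equal).
  The linear space $L_F$ contains $(1,\ldots,1)$.
  It meets $f$ if and only if $F$ admits the coincidence, and it meets the open cube $C_{p_0}\times\cdots\times C_{p_k}$ if and only if $F$ accepts $\{p_0,\ldots,p_k\}$.
  Let $\rho$ be the largest norm of a point of $f$.
  We enforce two properties:
  \begin{enumerate}
  \item[(a)] if $L_F$ meets a cube $\lfloor y\rfloor+(0,1)^m$ with $\|y\|\leq\rho$, then so does $L_E$;
  \item[(b)] for each $v\in L_E$, some $u\in L_F$ has the sign of $v$ at every non-zero entry of $v$.
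  \end{enumerate}
  This is possible for (a) because there are finitely many such cubes.
  It is possible for (b) by Lemma~\ref{lem:near}: there are finitely many sign vectors and $L_F$ varies continuously, so (b) holds near $E$.

  Assume (a) and (b).
  Take $y\in L_F$ and $y'\in f$ at minimal distance, and put $w=y-y'$.
  We show that $w=0$.
  Since $y$ is the orthogonal projection of $y'$ onto $L_F$, we have $w\perp L_F$ and $\|y\|\leq\rho$.
  The cube $\lfloor y\rfloor+(0,1)^m$ contains $y+\varepsilon(1,\ldots,1)\in L_F$ for small $\varepsilon>0$, so by (a) it contains some $z\in L_E$.
  Let $x\in L_E\cap f$.
  Since $y'$ is the point of the box $f$ nearest to $y$,
  \begin{align*}
    w_s>0&\ \Longrightarrow\ y_s>b_s\ \Longrightarrow\ z_s>b_s\geq x_s,\\
    w_s<0&\ \Longrightarrow\ y_s<a_s\ \Longrightarrow\ z_s<a_s\leq x_s.
  \end{align*}
  Thus $z-x\in L_E$ has the sign of $w$ at every non-zero entry of $w$.
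  By (b), so does some $u\in L_F$.
  But $\langle u,w\rangle=0$, hence $w=0$ and $L_F$ meets $f$.
\end{proof}

If $E$ satisfies (ii), enforce the finitely many coincidences which characterize it.
Every generic $F\neq E$ then accepts one of the sets used, and Lemma~\ref{lem:sets} gives (i).
This completes the proof of Theorem~\ref{th:main}.\\

We close with two remarks.
First, (iii) is local and neighborhoods can be enforced.
The theorem is therefore unchanged if $E$ is compared only with the generic slopes of one of its neighborhoods, for instance those whose Grassmann coordinates have the signs prescribed by a fixed set of prototiles.
Second, \cite[Prop.~6]{BF20} also states that coincidences of size $r$ require only patterns of size $r$.
We do not recover this refinement: our sets have size $O(r)$ for (a), while those for (b) form a fixed family which depends only on $E$.

\section{A quadratic example}
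\label{sec:quadratic}

Let $n=4$ and $d=2$.
A vector of the slope with three integer entries (a \emph{subperiod}, see \cite{Lev88,BF15b}) lies on an edge $f_0$.
Together with two edges at the origin in two other directions, this edge forms a coincidence.\\

Let $\alpha$ be a root of $X^2-3X+1$ and let $E$ be spanned by
$$
(0,1,\alpha,1)\qquad\textrm{and}\qquad(1,1,0,1+\alpha).
$$
No non-zero integer vector is orthogonal to both, so $E$ is generic.
Its Grassmann coordinates, that is, the $2\times 2$ minors of this basis, are
$$
-1,\quad-\alpha,\quad-1,\quad-\alpha,\quad\alpha,\quad\alpha(1+\alpha).
$$
None is zero, so the $\pi_Fe_i$ are pairwise independent for $F$ near $E$.
The plane $E$ contains vectors of the four forms
$$
(0,1,*,1),\qquad(1,1,0,*),\qquad(*,0,1,-1),\qquad(1,*,1,4),
$$
and by Lemma~\ref{lem:equation} so does any $F\in Z(E)$ near $E$.
Write the first two as $(0,1,a,1)$ and $(1,1,0,b)$; they span $F$.
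The third form gives $b=1+a$ and the fourth gives $b+1/a=4$, whence $a^2-3a+1=0$.
Thus $E$ is isolated in $Z(E)$, and it is characterized by patterns.\\

However, the equations have integer coefficients, so the other root gives a second generic point of $Z(E)$.
As both roots are positive, even the signs of the Grassmann coordinates do not separate the two planes.
One cannot, therefore, require uniqueness in (iii).

\section{Ammann-Beenker tilings}
\label{sec:AB}

For $s>0$, let $F_s$ be spanned by
$$
u_s=(-1,0,1,s)\qquad\textrm{and}\qquad v_s=(0,1,2/s,1).
$$
This plane is generic when $s$ is irrational.
The Ammann-Beenker tilings have slope $E=F_{\sqrt2}$, and we write $u,v$ for its two generators.\\

It is known that $E$ is not characterized by patterns \cite{Bur88}; the following check is a variant of the computation in \cite{BF15a}.
Let $\varphi:\Q(\sqrt2)^4\to\R^4$ be the $\Q$-linear map which replaces $\sqrt2$ by $2/s$ in the first and third entries, and by $s$ in the other two.
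It sends $u$, $v$, $\sqrt2u$, $\sqrt2v$ to $u_s$, $v_s$, $(2/s)u_s$, $sv_s$, and it preserves integer entries.
For a coincidence of $E$, the system \eqref{eq:system} has a solution over $\Q(\sqrt2)$, and applying $\varphi$ to its points $x_j$ gives a solution for $F_s$.
Hence every $F_s$ belongs to $Z(E)$, and (iii) fails.\\

On the other hand, for every integer $N$, the vectors $Nu$ and $Nv$ have three integer entries and give two coincidences, as in Section~\ref{sec:quadratic}.
A plane which admits them passes within distance $2$ of $Nu$ and of $Nv$.
So $E$ is the only plane which admits \emph{all} the coincidences of $E$.
Finiteness cannot, therefore, be dropped from (ii).

\end{document}
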